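# Does Anti-Shadowing Have to Compensate Nuclear Shadowing?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that multiple scattering on separated nucleons cannot break the nuclear momentum sum rule if the Compton amplitude grows more slowly than a power $\nu^{\alpha}$ with $\alpha<2$. Causality makes its shadowing and anti-shadowing cancel, for each flavor and to all orders in rescattering.

---

The structure function of calcium differs from that of the deuteron by ten percent or more over wide ranges of $x$, yet their integrals agree to about one percent [1]. Neutrino scattering appears less orderly. The NuTeV iron data [2] do not show the enhancement seen with charged leptons at $0.1<x<0.2$, and some tension between the two probes persists [3].

Brodsky, Schmidt and Liuti [4] argued that the momentum sum rule does not apply to nuclei. In the two-step process that causes shadowing, the currents act on different nucleons and an on-shell state travels between them. Their product therefore seems not to reduce to a local operator, and shadowing seems to need no compensation. Ref. [5] supported this conclusion with a Glauber calculation.

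The operator derivations of the sum rule [6] give the opposite answer, but they do not show how the two-step process complies. Models of shadowing have imposed the sum rule by adding an enhancement [7,8], or have left the balance to the gluons [9]. The work closest to ours is that of Hoyer and Vänttinen [10]. They found from data that nuclear effects are small at light-cone distances below about 2.5 fm, and that an enhancement in $x$ results if one keeps only the long-distance depletion. Dispersion sum rules that include shadowing have been studied for real photons [11]. Anti-shadowing has also appeared in particular vector-dominance calculations, including ones with nucleon correlations [12].

Here we derive the compensation from the multiple-scattering mechanism itself, which reverses the conclusion of Refs. [4,5]. With $M$ the mass per nucleon, and under hypotheses stated below, the main points are:

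- Consider the terms of the Glauber–Gribov series whose first and last nucleons are at least a longitudinal distance $\ell$ apart. Their shadowing and anti-shadowing cancel in a smoothly weighted integral over $0<x<x_0$, up to an explicit remainder proportional to $e^{-M\ell x_0/2}$. Nothing is assumed about larger $x$.

- The cancellation holds for each flavor, for any mixture of Pomeron and Reggeon exchange, and for any number of rescatterings. It extends to higher even moments and to the number and spin sum rules.

- When the diffractive vertices have finite limits at large $|x|$, the momentum integral of the entire series is a single contact term between overlapping nucleons. Rescattering drops out of it.

- Independently of Glauber theory, currents separated by more than $\ell$ contribute at most a power of $Q$ times $e^{-Q\ell/2}$ to a momentum integral whose weight tends to one as $Q\to\infty$. The proof does not use the operator product expansion (OPE).

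The bounds rest on one contour estimate. Let $D$ be the half-disk $|x|<x_0$, $\operatorname{Im}x<0$. Let $H$ be analytic in $D$ and continuous on its closure except at $x=0$, with

$$
H(-x^*)=H(x)^*,\qquad H=O(|x|^{-\kappa})\ \text{ as }x\to0,\qquad \kappa<1 .
\tag{1}
$$

We use an endpoint-suppressed weight of the kind familiar from finite-energy sum rules [13],

$$
W(x)=(1-x^2/x_0^2)^{\tau}.
$$

By Eq. (1), the integral of $W\operatorname{Re}H$ over $[0,x_0]$ is half the integral of $WH$ over $[-x_0,x_0]$. Deform this segment into the arc $x=x_0e^{-i\theta}$. An indentation of radius $\epsilon$ at the origin contributes $O(\epsilon^{1-\kappa})$, so

$$
\int_0^{x_0}\!dx\,W\operatorname{Re}H=\mathcal A[H]\equiv\frac i2\int_0^\pi\! d\theta\;x\,W(x)H(x).
\tag{2}
$$

Suppose that on the arc $|H|\le C(\sin\theta)^{-N}e^{-Lx_0\sin\theta}$. Choose $\tau=Lx_0/2$ and assume $\tau\ge N\ge0$. With $u=2\sin\theta$ we have $|W|=u^\tau$, and therefore

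$$
|WH|\le 2^NC\,e^{-Nu}(ue^{-u})^{\tau-N}.
$$

Since $ue^{-u}\le1/e$,

$$
|\mathcal A[H]|\le\frac\pi2\,(2e)^N\,C\,x_0\,e^{-Lx_0/2}.
\tag{3}
$$

We first apply this to the Glauber–Gribov series [14]. The nucleons are frozen at transverse positions $\mathbf s_i$ and longitudinal positions $z_1<\dots<z_A$. A current at impact parameter $\mathbf b$ converts on nucleon $i$ into a diffractive state $X$. This state may rescatter on any of the following nucleons before converting back on nucleon $j$. Over a distance $z$ it acquires the phase $e^{-ixKz}$ relative to the current, where

$$
K=M\left(1+\frac{M_X^2}{Q^2}\right)\equiv\frac M\beta\ \ge M .
$$

The correction to the structure function is $\delta F=\operatorname{Re}G$, with

$$
G(x)=-\Big\langle\sum_{i<j}\int d^2b\;\bar a_j\,U_{ji}\,a_i\Big\rangle,
\tag{4}
$$

$$
U_{ji}=e^{-ixK(z_j-z_{j-1})}S_{j-1}\cdots S_{i+1}\,e^{-ixK(z_{i+1}-z_i)} .
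$$

The conversion amplitudes $a_i$ and $\bar a_j$ are a vector and a covector in the space of diffractive states, and they absorb the overall normalization. The matrix $S_k$ describes $XN\to X'N$. All three depend on $x$ and on the impact parameter relative to their nucleon, and they may act on its spin and isospin. The brackets denote the average in the nuclear ground state. Setting $S_k=1$ gives the interference of one-step and two-step amplitudes considered in Ref. [4].

At fixed $Q^2$ we assume the following.

(a) *Causality.* The amplitudes are analytic in $D$ and continuous on its closure except at $x=0$. Since $x=Q^2/2M\nu$, this is analyticity at large $|\nu|$ in the upper half of the energy plane.

(b) *Crossing.* Under $x\to-x^*$ the amplitudes become the conjugates of those for the crossed current, that is, the antiparticle with opposite helicity.

(c) *Boundedness.* Throughout $D$, $\|S_k\|\le1$ and

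$$
\Big\langle\sum_{i<j}\int d^2b\,\|\bar a_j\|\,\|a_i\|\Big\rangle\le c\,\Big(\frac{x_0}{|x|}\Big)^{\sigma},\qquad\sigma<1 .
\tag{5}
$$

The Regge phases of Refs. [4,5,9] are those required by (a) and (b). An exchange of intercept $\alpha$ contributes a real multiple of $(ix)^{1-\alpha}$ for even signature, and of $i(ix)^{1-\alpha}$ for odd signature. On the real axis, $\|S_k\|\le1$ is unitarity. A weaker bound $\|S_k\|\le s_0$ in $D$ would only multiply $c$ by $s_0^{A-2}$ in the result below.

The quantity $\int d^2b\,\|a_i\|^2$ is proportional to the diffractive structure function of a nucleon, so $\sigma=2(\alpha_{\mathbb P}-1)\approx0.2$. If a parametrization diverges at large $M_X$, any $x$-independent upper limit on $M_X$ may be imposed.

The propagation phase also obeys (b), so the series for the crossed current is $\bar G(x)=G(-x^*)^*$. Define $G^\pm=(G\pm\bar G)/2$ and $\delta F^\pm=\operatorname{Re}G^\pm$. For a single flavor in unpolarized scattering, these are the corrections to $x(q\pm\bar q)$. To select separated nucleons, insert in Eq. (4) a factor $h(z_j-z_i)$, where $0\le h\le1$ and $h(z)=0$ for $z<\ell$. We mark the resulting quantities with a subscript $h$.

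*Under (a)–(c), for every integer $n\ge2$, with the sign $\pm$ equal to $(-1)^n$,*

$$
\left|\int_0^{x_0}\!dx\,x^{n-2}\Big(1-\frac{x^2}{x_0^2}\Big)^{M\ell x_0/2}\delta F_h^\pm(x)\right|\le\frac\pi2\,c\,x_0^{\,n-1}\,e^{-M\ell x_0/2}.
\tag{6}
$$

*The same holds for $n=1$ if $G_h^-$ vanishes like a positive power of $|x|$ at the origin.*

To prove this, note that $K\ge M$ gives $\|e^{-ixKz}\|\le e^{-Mz|\operatorname{Im}x|}$ for $z\ge0$ and $\operatorname{Im}x\le0$. The distances in $U_{ji}$ add up to $z_j-z_i$, and the $S_k$ cannot increase the norm. Hence

$$
\|U_{ji}\|\le e^{-M(z_j-z_i)|\operatorname{Im}x|},\qquad
|G_h^\pm|\le c\,\Big(\frac{x_0}{|x|}\Big)^{\sigma}e^{-M\ell|\operatorname{Im}x|}.
\tag{7}
$$

Because $G_h^\pm(-x^*)=\pm G_h^\pm(x)^*$, the function $H=x^{n-2}G_h^\pm$ satisfies Eq. (1). Equations (2) and (3), with $N=0$, $L=M\ell$ and $C=c\,x_0^{n-2}$, give Eq. (6).

The case $n=2$ is the momentum sum rule. The weighted area of anti-shadowing in $0<x<x_0$ equals that of shadowing to within $(\pi/2)\,c\,x_0e^{-M\ell x_0/2}$. *A longer on-shell path makes the compensation more accurate.* For widely separated nucleons, $x_0$ can be taken small, so the cancellation takes place within the small-$x$ region. The case $n=1$ covers the quark number sum rules and, with the crossing-odd helicity difference $xg_1$, the first moment of $g_1$.

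For this weight the exponent cannot be improved. The simplest two-step term, $G=-c\,e^{-iM\ell x}$, has a first shadowing lobe of area $c/M\ell$ before weighting. Poisson's integral for the Bessel function gives its weighted momentum integral as

$$
-c\,x_0\,\frac{\sqrt\pi}{2}\,\Gamma(\tau+1)\,\tau^{-\tau-1/2}J_{\tau+1/2}(2\tau),\qquad\tau=\frac{M\ell x_0}{2}.
$$

At large $\tau$ this oscillates with an amplitude of order $c\,x_0\,\tau^{-1/2}e^{-\tau}$.

Suppose now that (a)–(c) hold for every $x_0$, with $c$ growing at most like a power of $x_0$. As $x_0\to\infty$, the weight in Eq. (6) stays between zero and one and tends to one pointwise, while the right side tends to zero. Thus

$$
\int_0^\infty dx\,x^{n-2}\,\delta F_h^\pm(x)=0 .
\tag{8}
$$

If the integral converges absolutely, this follows by dominated convergence. Otherwise it holds as the limit of the weighted integrals. The frozen-nucleon series has no kinematic endpoint in $x$, so Eq. (6) is the form to use for a real nucleus.

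Let us next remove the restriction to separated nucleons. Take amplitudes independent of nucleon spin and isospin, $a_i=a(\mathbf b-\mathbf s_i,x)$, and assume (a), (b) and $\|S_k\|\le1$ in the whole lower half-plane. Assume also that

$$
\|a\|,\ \|\bar a\|\le\phi(\mathbf b)\,\big(1+|x|^{-\sigma/2}\big),\qquad 0\le\sigma<1,
$$

with $\phi$ bounded and integrable. Let $a$ and $\bar a$ tend in norm to limits $a_\infty(\mathbf b)$ and $\bar a_\infty(\mathbf b)$ as $x\to-i\infty$. Finally, let $P(\mathbf s,z)$ be the density of pair separations, normalized to $A(A-1)$. We take $P$ to be bounded and continuous, and the joint density of the two longitudinal gaps of any three nucleons to be bounded.

*The momentum integral of the full series is then*

$$
\lim_{\Lambda\to\infty}\int_0^\infty\!dx\,\frac{\Lambda^2\,\delta F^+(x)}{\Lambda^2+x^2}
=-\frac\pi2\operatorname{Re}\!\int\! d^2s\,d^2b\;P(\mathbf s,0)\,\bar a_\infty(\mathbf b-\mathbf s)\,K^{-1}a_\infty(\mathbf b).
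\tag{9}
$$

For the proof, extend the integral to negative $x$ by crossing and close the contour below. The only pole is at $x=-i\Lambda$, so at finite $\Lambda$ the integral equals $(\pi/2)\Lambda\operatorname{Re}G(-i\Lambda)$.

Now replace every $S_k$ by $1$. This changes $U_{ji}$ only if a third nucleon has its longitudinal position between $z_i$ and $z_j$. By Eq. (7), the change has norm at most $2e^{-M\Lambda(z_j-z_i)}$. Integration over the two gaps gives $O(\Lambda^{-2})$, which does not contribute to the limit.

In the remaining two-step term, put $z_j-z_i=t/\Lambda$. Its contribution to $\Lambda G(-i\Lambda)$ is

$$
-\int d^2s\,d^2b\int_0^\infty\!dt\;P(\mathbf s,t/\Lambda)\,\bar a(\mathbf b-\mathbf s,-i\Lambda)\,e^{-Kt}\,a(\mathbf b,-i\Lambda).
$$

For $\Lambda\ge1$ the integrand is bounded by a constant times $\phi(\mathbf b-\mathbf s)\phi(\mathbf b)e^{-Mt}$. Dominated convergence gives Eq. (9).

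The right side of Eq. (9) contains neither the matrices $S_k$ nor any propagation over a finite distance. It vanishes unless two nucleons have the same longitudinal position and overlapping profiles. It is thus a short-distance two-body term, of the kind that the matrix element of a local operator can contain. Its value should not be trusted for a real nucleus, since the series omits recoil and the interaction of overlapping nucleons.

The Regge phases, on which Ref. [4] relies, can be followed explicitly. For two even-signature exchanges with intercepts $\alpha_1$ and $\alpha_2$, put $\sigma=\alpha_1+\alpha_2-2$ and $x_{\mathbb P}=x/\beta$. The factorized two-step term is

$$
\delta F(x)=-\int_0^1\frac{d\beta}{\beta}\,f(\beta)\,\operatorname{Re}\left[(ix_{\mathbb P})^{-\sigma}\int_0^\infty\!dz\,p(z)\,e^{-iMx_{\mathbb P}z}\right].
\tag{10}
$$

Here $f$ is real, and $p(z)$ is the pair density folded with the transverse profiles. For two Pomerons this is the double-scattering term of Ref. [8] without its cut on $x_{\mathbb P}$. Indeed, the factor $(1-i\eta)^2/(1+\eta^2)$ used there equals $i^{-\sigma}$ when $\eta=\tan[\pi(\alpha_{\mathbb P}-1)/2]$.

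Insert a convergence factor $e^{-\epsilon x_{\mathbb P}}$ and let $\mu=n-1-\sigma>0$, with $n$ now real. At fixed $\beta$ and $z$, the moment contains

$$
\operatorname{Re}\left[i^{-\sigma}\,\Gamma(\mu)\,(\epsilon+iMz)^{-\mu}\right]\ \xrightarrow{\ \epsilon\to0\ }\ \Gamma(\mu)\,(Mz)^{-\mu}\cos\frac{\pi(\sigma+\mu)}2 .
$$

The intercepts cancel in $\sigma+\mu=n-1$. With $f_n=\int_0^1d\beta\,\beta^{n-2}f(\beta)$, we obtain

$$
\int_0^\infty\!dx\,x^{n-2}\,\delta F=-f_n\,\Gamma(n-1-\sigma)\,\sin\frac{\pi n}{2}\int_0^\infty\!dz\,\frac{p(z)}{(Mz)^{n-1-\sigma}},
\tag{11}
$$

provided the $\beta$ and $z$ integrals on the right converge absolutely.

The Regge phase and the propagation phase combine into $\sin(\pi n/2)$ for every pair of exchanges. Flavor-dependent Reggeon couplings can therefore change the shape of anti-shadowing, as proposed in Ref. [9], but they cannot move the zero at $n=2$.

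The condition $\sigma<1$ is necessary. At $\sigma=1$ the pole of the Gamma function cancels this zero and leaves $(\pi/2)f_2\int dz\,p(z)$. Separated nucleons would then break the sum rule, but this would take a Pomeron intercept of $3/2$.

These formulas also explain why the cancellation was absent from earlier calculations. The series evaluated in Ref. [5], its Eq. (3), keeps the Regge phases but has no propagation phase. Ref. [8] keeps both, but it uses uncorrelated nucleons and cuts the integral at $x_{\mathbb P}=0.1$. Such a cut violates (a) and removes the compensating region.

A simple example locates that region. Take $\sigma=0$ and

$$
p(z)=p_0\left(e^{-z^2/R^2}-g\,e^{-z^2/r^2}\right),\qquad r<R,\quad 0<g\le1,
$$

where $g$ is the depth of the correlation hole. The kernel multiplying $f(\beta)/\beta$ in Eq. (10) is

$$
-\frac{\sqrt\pi}{2}\,p_0\left[R\,e^{-(MRx_{\mathbb P})^2/4}-g\,r\,e^{-(Mrx_{\mathbb P})^2/4}\right].
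$$

Its integral over $x_{\mathbb P}$ is $-\pi p_0(1-g)/2M$, in agreement with Eq. (9). It changes from shadowing to anti-shadowing once, at

$$
x_{\mathbb P}=\frac2M\sqrt{\frac{\ln\,[R/(gr)]}{R^2-r^2}} .
\tag{12}
$$

For an iron-sized nucleus take $R=4.3$ fm, $r=0.7$ fm and $g=1$. The zero is then at $x_{\mathbb P}\approx0.13$. The maximum is at $x_{\mathbb P}\approx0.23$, with about one sixth of the depth of the shadowing. At $\beta=1/2$ these points correspond to $x\approx0.07$ and $x\approx0.12$, close to the observed crossover and enhancement. This is only an illustration: the transverse size of the nucleon makes $g<1$, and recoil, binding and the EMC effect are omitted.

One may still ask whether the cancellation is an artifact of frozen nucleons. We therefore turn to the exact forward amplitude of a stable nucleus at rest. For a Hermitian current, let

$$
\mathcal R^{\mu\nu}(y)=i\theta(y^0)\,\langle A|[j^\mu(y),j^\nu(0)]|A\rangle
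$$

be the connected, spin-averaged retarded commutator, including contact terms. We take it, as usual, to be a real tempered distribution supported in $y^0\ge|\mathbf y|$. The average of neutrino and antineutrino scattering is a sum of two such terms.

Parametrize $q=(\nu,0,0,q^3)$ at fixed $Q^2$ by the Nachtmann variable $\xi$:

$$
\nu-q^3=-M\xi,\qquad \nu+q^3=\frac{Q^2}{M\xi},\qquad x=\frac{\xi}{1-M^2\xi^2/Q^2}.
$$

Let $T(\xi)$ be the Fourier transform of $\mathcal R^{\mu\nu}$, summed over one linear transverse polarization and the longitudinal polarization $(q^3,0,0,\nu)/Q$. We normalize it so that, for $0<\xi<Q/M$,

$$
\mathcal F\equiv\xi\operatorname{Im}T=\frac\xi x\Big(1+\frac{4M^2x^2}{Q^2}\Big)F_2 .
$$

For $\operatorname{Im}\xi<0$, both $\nu\pm q^3$ have positive imaginary parts. Thus $\operatorname{Im}q$ lies in the forward cone, where the transform of a retarded tempered distribution is analytic [15]. The reality of $\mathcal R$ gives $T(-\xi^*)=T(\xi)^*$.

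Our only dynamical assumption is the Regge bound: at each $Q$, $T=O(|\xi|^{-\alpha})$ with $\alpha<2$ as $\xi\to0$ in the closed lower half-plane. For even $n\ge2$ and any fixed $\ell>0$, define

$$
\Sigma_n(Q)=\int_0^{Q/M}\!d\xi\;\xi^{n-2}\Big(1-\frac{M^2\xi^2}{Q^2}\Big)^{Q\ell/2}\mathcal F(\xi,Q^2).
\tag{13}
$$

For $Q\ell\ge2$ the weight differs from one by at most $\ell M^2\xi^2/2Q$. Since $F_2\ge0$ and $x\le A$, the ratio of $\Sigma_n$ to the ordinary moment $\int dx\,x^{n-2}F_2$ tends to one as $Q\to\infty$.

Let $\mathcal R_>$ be any real, tempered, causal part of $\mathcal R$ that vanishes for $y^0<\ell$, and let $T_>$ be its transform. A causal contribution in which the currents are at least a spatial distance $\ell$ apart is of this type. Such a separation is the premise of Ref. [4].

*There are constants $C'$ and $N'$, independent of $Q$, such that for large $Q$*

$$
\Big|\,\Sigma_n(Q)-\mathcal A\big[-i\xi^{n-1}(T-T_>)\big]\Big|\le C'\,Q^{N'}e^{-Q\ell/2},
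\tag{14}
$$

*where $\mathcal A$ is taken with $x_0=Q/M$ and $\tau=Q\ell/2$. If $T_>$ also obeys the Regge bound, the moments (13) of its own structure function are bounded by the right side of Eq. (14).*

To prove this, observe that $H=-i\xi^{n-1}T$ satisfies Eq. (1), and that $\operatorname{Re}H=\xi^{n-2}\mathcal F$ on the positive axis. Its boundary value away from the origin may be a distribution, so we apply Cauchy's theorem with the segment moved to $\operatorname{Im}\xi=-\epsilon$. Temperedness bounds the growth of $T$ near the axis by a fixed power of $1/\epsilon$. The weight vanishes at the endpoints to order $Q\ell/2$, which for large $Q$ exceeds that power by more than two. The limit $\epsilon\to0$ therefore exists and gives $\Sigma_n=\mathcal A[H]$.

It remains to bound $T_>$ on the arc. There $\nu=iQ\sin\theta$ and $q^3=Q\cos\theta$, so the polarization vectors are bounded and

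$$
|e^{iq\cdot y}|=e^{-Qy^0\sin\theta}.
$$

Temperedness means that, for some $N$ and all test functions $\varphi$,

$$
|\langle\mathcal R_>,\varphi\rangle|\le C_1\sup_y\,(1+|y|)^N\sum_{|k|\le N}|\partial^k\varphi(y)| .
$$

Take $\varphi$ to be $e^{iq\cdot y}$ times a smooth cutoff that equals one near the set $y^0\ge\max(|\mathbf y|,\ell)$ and vanishes beyond a distance $1/Q$ from it. Each derivative costs a factor $O(Q)$. The supremum of $(1+y^0)^Ne^{-Qy^0\sin\theta}$ over $y^0\ge\ell-1/Q$ then yields

$$
|T_>|\le C_2\,Q^{N}(\sin\theta)^{-N}e^{-Q\ell\sin\theta}.
$$

Equation (3), with $L=M\ell$, now bounds $\mathcal A[-i\xi^{n-1}T_>]$ and proves Eq. (14). If $T_>$ obeys the Regge bound, Eq. (2) applies to it separately, which proves the last statement.

Several remarks are in order. The length $\ell$ may be much smaller than a nucleon. Two Regge-bounded commutators that agree for $y^0<\ell$ have the same $\Sigma_2$ up to exponentially small terms, however different their shadowing. The structure function at a given small $x$ does probe distances of order $1/Mx$ along the light cone [16], but its even moments do not.

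We have not proved the OPE itself or the Regge bound, and $C'$ depends on the nucleus and on $\ell$. The identification of the short-distance part with the energy-momentum tensor is the standard one [6]. Equation (14) shows that no long-distance term has to be added to it. Within the series (4), Eq. (7) further shows that rescattering cannot produce a growth faster than the one allowed by diffraction on a single nucleon.

Finally, our results concern integrals. They neither explain nor exclude a difference in shape between the neutrino and charged-lepton ratios. They do imply that such a difference is not evidence that scattering on separated nucleons violates the sum rule.

In conclusion, the causal two-step mechanism that produces shadowing also supplies the compensating anti-shadowing. For separated nucleons the compensation holds flavor by flavor and to all orders, with the accuracy given by Eq. (6). Only the contact term (9) is left in the momentum integral of the series. The finite distance between the currents thus gives no reason to drop the momentum sum rule from analyses of nuclear parton distributions.

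The derivation of Eq. (14) applies equally to the proton, for which a diffractive violation of the sum rule has also been proposed [17]. Rescattering that lasts longer than any fixed time in the proton rest frame drops out of the weighted momentum integral at large $Q$. This is compatible with Mueller's observation that the OPE breaks down at very small $x$ [18], since the proof needs only the Regge bound from that region.
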